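\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\area}{\operatorname{area}}

\title[$\alpha$-continued fractions in higher dimension]{Matching, linear response and plateaux for $\alpha$-continued fractions in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
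For Nakada's $\alpha$-continued fractions, matching fails on a set of parameters of Hausdorff dimension one, and this set governs the fractal shape of the entropy. We study the same family in dimension $n\ge2$, including complex, quaternionic and octonionic versions, and prove that the bifurcation set is locally contained in finitely many rational hyperplanes. We deduce that the entropy and the invariant measure are locally Lipschitz off these hyperplanes and differentiable at every irrational parameter, with explicit derivatives. The central plateau survives for the Eisenstein integers and shrinks to a point for the Gaussian integers.
\end{abstract}

\maketitle

\section{Introduction}

A continued fraction algorithm repeats two operations: it inverts a number, then it rounds the result to an integer. By deforming the rounding rule, Nakada \cite{N1} obtained the family of maps of $[\alpha-1,\alpha)$ which send $x$ to $1/|x|$ reduced modulo $1$. Their metric entropy measures the speed of the algorithm, and it depends on $\alpha$ in an intricate way \cite{LM}.

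The mechanism behind this dependence is \emph{matching}. Nakada and Natsui \cite{NN} observed that the orbits of the two endpoints may merge, after $N+1$ and $M+1$ steps, and that the sign of $M-N$ then decides whether the entropy increases or decreases. Matching holds for almost every parameter \cite{CT1,KSS}. The remaining parameters form the \emph{bifurcation set}, which has Hausdorff dimension one \cite{CT1}. The entropy is H\"older continuous \cite{T}, and it is maximal exactly on the plateau $[\frac{3-\sqrt5}2,\frac{\sqrt5-1}2]$ \cite{KSS,N2}. Carminati and Tiozzo \cite{CT2} classified all plateaux by means of tuning operators. They also showed that intervals of increase, decrease and constancy all accumulate at a set of parameters of dimension one. Parts of this theory extend to other Fuchsian groups \cite{CKS}, always for maps of an interval.

Continued fractions also exist in higher dimension, the first example being Hurwitz's complex algorithm (see \cite{EINN}). Lukyanenko and Vandehey proved ergodicity for many such algorithms, including perturbed ones \cite{LV1}, and showed that perturbation typically destroys their finite Markov structure \cite{LV2}. We know of no theory of matching for these maps, and of no description of their entropy as a function of the parameter. The goal of this paper is to provide both. The answer is unlike the one on the line: the fractal bifurcation set disappears.

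Let $\LL\subset\RR^n$ be a lattice of covering radius less than $1$, on which $\|\cdot\|^2$ takes integer values, and which is generated by its unit vectors. These vectors are the \emph{roots}, and their reflections generate the Weyl group $\mathcal W$. Examples are the Gaussian integers $\ZZ^2$, the Eisenstein integers, $\ZZ^3$, the Hurwitz quaternions and the integral octonions. Fix a closed Weyl chamber and let $|x|$ be the point of $\mathcal Wx$ in it. For $\ZZ^n$ this is the coordinatewise absolute value. Let $K$ be the Voronoi cell of $0$, with its boundary trimmed so that it is an exact fundamental domain. For $\alpha\in\RR^n$ put $K_\alpha:=K+\alpha$, and let $\langle y\rangle_\alpha$ be the point of $y+\LL$ in $K_\alpha$. We define $T_\alpha(0):=0$ and
$$T_\alpha(x):=\big\langle\, \iota|x|\,\big\rangle_\alpha ,\qquad\text{where }\ \iota x:=\frac{x}{\|x\|^2}.$$
The parameter space is $\PP:=\bigcup_{R<1}\PP_R$, where $\PP_R$ is the set of $\alpha$ such that $K_\alpha$ lies in the closed ball of radius $R$. For $\LL=\ZZ$ this is Nakada's map with parameter $\alpha+\frac12$. For $\alpha=0$ it is a folded nearest integer algorithm. We shall see that $T_\alpha$ has a unique absolutely continuous invariant probability measure $\mu_\alpha=\rho_\alpha\,dx$. We denote its entropy by $h(\alpha)$.

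The endpoints of the interval are now replaced by the \emph{walls}
$$W_e(\alpha):=\{x\in\overline{K_\alpha}\ :\ (x-\alpha)\cdot e=\tfrac12\},\qquad e\text{ a root},$$
and $x\mapsto x-e$ glues $W_e(\alpha)$ to the opposite wall. A point $x\in W_e(\alpha)$ \emph{matches} if
\begin{equation}\label{mat}
T_\alpha^{N+1}(x)=T_\alpha^{M+1}(x-e)
\end{equation}
for some $N,M\ge0$, with both sides given by the same M\"obius function of $x$. We take $N,M$ minimal and call $\llbracket x\rrbracket:=M-N$ the \emph{matching index}. On walls, ``area'' and ``almost every'' refer to $(n-1)$-dimensional measure.

\begin{theorem}\label{bif}
Let $n\ge2$ and $R<1$. There are a finite set $\EE_R\subset\QQ$ and constants $C,\kappa>0$ with the following property. If $\alpha\in\PP_R$ and $e$ is a root with $\alpha\cdot e\notin\EE_R$, then almost every point of $W_e(\alpha)$ matches. More precisely, the points which do not match with $N,M\le k$ have area at most
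$$C\,\dist(\alpha\cdot e,\EE_R)^{-1/4}\exp(-\kappa k).$$
\end{theorem}

Call $\alpha$ \emph{irrational} if $\alpha\cdot e\notin\QQ$ for every root $e$. Thus matching holds at \emph{every} irrational parameter, and this makes the family differentiable there.

\begin{theorem}\label{response}
Let $n\ge2$ and $R<1$.
\begin{enumerate}
\item If $\alpha,\alpha'\in\PP_R$ and $\delta:=\|\alpha-\alpha'\|\le\frac12$, then
$$|h(\alpha)-h(\alpha')|+\|\mu_\alpha-\mu_{\alpha'}\|_{TV}\le C\delta\log(1/\delta).$$
Off the finitely many hyperplanes $\alpha\cdot e\in\EE_R$, both $h$ and $\mu_\alpha$ are locally Lipschitz on $\PP_R$.
\item Let $\alpha\in\PP$ be irrational. Then $\rho_\alpha$ has a version which is continuous at almost every point of the walls, $h$ is differentiable at $\alpha$, and
\begin{equation}\label{grad}
\nabla\log h(\alpha)=\frac12\sum_{e}\,e\int_{W_e(\alpha)}\llbracket x\rrbracket\,\rho_\alpha(x)\,dx .
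\end{equation}
For every continuous $\varphi$, the function $\alpha\mapsto\int\varphi\,d\mu_\alpha$ is also differentiable at $\alpha$. With $\bar\varphi:=\varphi-\int\varphi\,d\mu_\alpha$, its gradient is
\begin{equation}\label{grad2}
\frac12\sum_e\,e\int_{W_e(\alpha)}\Big(\sum_{k=0}^{N}\bar\varphi(T_\alpha^kx)-\sum_{k=0}^{M}\bar\varphi(T_\alpha^k(x-e))\Big)\rho_\alpha(x)\,dx .
\end{equation}
\end{enumerate}
\end{theorem}

Formula \eqref{grad} extends the rule of Nakada and Natsui, and \eqref{grad2} is a linear response formula. Note that for piecewise expanding interval maps the general modulus of continuity is $\delta\log(1/\delta)$ \cite{Ke}, and linear response typically fails (see \cite{Ba}). Finally, we find that the fate of the central plateau depends on the lattice.

\begin{theorem}\label{plateau}
We have $h(\alpha)\le h(0)$ for all $\alpha\in\PP$. For the Eisenstein integers, $h$ is constant on a neighbourhood of $0$. For $\ZZ^2$ and $\ZZ^3$, we have $h(\alpha)<h(0)$ whenever $\alpha\ne0$.
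\end{theorem}

A wall bounds a hyperplane of hyperbolic space, and hyperplanes of dimension at least two obey Ratner's rigidity theorems, while geodesics do not. This is the reason for Theorem \ref{bif} (see also the Appendix). Several tools in the proofs are borrowed. Our markers are a variant of those in \cite{LV1}, and building invariant measures from the geodesic flow is classical (see \cite{AS} for Nakada's maps). The drift inequality of section \ref{sec:walls} follows the method of \cite{EMM}, which was applied to geodesic planes in \cite{MO}. The optimality of nearest integer expansions is known in the real case \cite{BHS} and in complex cases \cite{Ro,Ho}, and its link with maximal entropy is due to Nakada \cite{N2}.

We do not decide whether $h$ is differentiable at the remaining parameters, and our sets $\EE_R$ are not effective. We also do not treat the variants of $T_\alpha$ without the fold $|x|$.

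The paper is organized as follows. Section \ref{sec:back} introduces the underlying group. In section \ref{sec:mark} we show that all the algorithms pass through certain common convergents, and we use this to construct $\mu_\alpha$. Sections \ref{sec:walls}, \ref{sec:resp} and \ref{sec:plat} prove Theorems \ref{bif}, \ref{response} and \ref{plateau}.

\section{Background and definitions}\label{sec:back}

\subsection{The group}
Let $G$ be the group of M\"obius maps of $\RR^n\cup\{\infty\}$, which is the isometry group of $\HH^{n+1}$. We write $g'(x)>0$ for the conformal factor, so that
$$\|gx-gy\|^2=g'(x)\,g'(y)\,\|x-y\|^2,\qquad \iota'(x)=\|x\|^{-2}.$$
The affine Weyl group $\Gamma_\infty:=\LL\rtimes\mathcal W$ is generated by the reflections in the \emph{mirrors} $x\cdot e\in\frac12\ZZ$. The cell $\overline K$ is cut out by the inequalities $x\cdot e\le\frac12$, and its intersection with the Weyl chamber is a fundamental alcove for $\Gamma_\infty$ (\cite{CS}, Chapter 21).

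Let $\Gamma$ be generated by $\Gamma_\infty$ and $\iota$. The unit sphere meets the sides of the alcove at angles $\pi/2$ and $\pi/3$. Hence the region of $\HH^{n+1}$ above the alcove and outside this sphere is a Coxeter polyhedron. Its only ideal point is $\infty$, because the covering radius is less than $1$. So $\Gamma$ is a lattice with one cusp, and the stabilizer of $\infty$ is $\Gamma_\infty$. We call the points of $\Gamma\infty$ \emph{cusps}. A \emph{frame} at a cusp $r$ is an element $\eta\in\Gamma$ with $\eta r=\infty$.

\subsection{Cusps and spheres}
Let $V$ be the space of functions
$$f(x)=c\|x\|^2-2p\cdot x+b,$$
with the Lorentzian form $Q(f):=\|p\|^2-bc$. The group $G$ acts linearly on $V$ by $f^g(x):=f(gx)/g'(x)$ and preserves $Q$. Let $V_\ZZ$ be the lattice where $b,c\in\ZZ$ and $p\in\LL$. It is preserved by $\Gamma$, and $Q$ takes integer values on it.

If $\eta$ is a frame at a cusp $r\neq\infty$, then $1^\eta$ is a null vector of $V_\ZZ$. It therefore equals $c(r)\|x-r\|^2$ for a positive integer $c(r)$. Hence $r\cdot e\in\QQ$ for all roots $e$, and
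\begin{equation}\label{frame}
\eta'(y)=\frac1{c(r)\|y-r\|^2},\qquad \|\eta y-\eta u\|=\frac{\|y-u\|}{c(r)\,\|y-r\|\,\|u-r\|}.
\end{equation}
The function $c$ is $\Gamma_\infty$-invariant, satisfies $c(\iota r)=c(r)\|r\|^2$, and equals $1$ exactly on $\LL$. Pairing null vectors shows that for distinct cusps
\begin{equation}\label{ford}
\beta(r,r'):=c(r)c(r')\|r-r'\|^2,\qquad\beta(r,\infty):=c(r)
\end{equation}
is a $\Gamma$-invariant positive integer.

A \emph{sphere} is the zero set of some $f$ with $Q(f)>0$, so hyperplanes count as spheres. It is \emph{rational} if $f$ can be taken in $V_\ZZ$. The next result is the only place where we use $n\ge 2$ in an essential way.

\begin{theorem}[\cite{Ra,Sh,MS}]\label{ratner}
Let $n\ge2$. Every closed, $\Gamma$-invariant, proper subset of the space of spheres is a finite union of orbits of rational spheres.
\end{theorem}

Indeed, by Ratner and Shah, either the orbit of a sphere is dense, or its stabilizer acts with finite covolume on the hyperbolic hyperplane it bounds. By Mozes and Shah, infinitely many orbits of the second kind have dense union. A sphere of the second kind is rational: by Borel density, $\RR f$ is the fixed space of a group of automorphisms of $V_\ZZ$.

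For $q\ge0$, let $\Lambda_q$ be the set of primitive $f\in V_\ZZ$ with $Q(f)=q$.

\begin{corollary}\label{large}
Let $n\geq 2$. For every $R_0$ there is $q_0\ge1$ such that each sphere either is the zero set of some $f\in\Lambda_q$ with $1\le q\le q_0$, or is mapped by an element of $\Gamma$ to a sphere of finite radius larger than $R_0$.
\end{corollary}

\begin{proof}
The spheres with the second property form a nonempty open invariant set. Apply Theorem \ref{ratner} to its complement.
\end{proof}

\section{Markers and invariant measures}\label{sec:mark}

From now on we fix $R<1$ and put $L:=8/(1-R)$. Constants may depend on $\LL$ and $R$.

\subsection{Paths and markers}
We need to compare different rounding rules, so we first allow arbitrary ones.

\begin{definition}
A \emph{path} to $y\in\RR^n$ is a sequence $\gamma_0,\gamma_1,\dots$ in $\Gamma$ such that the points $x_k:=\gamma_ky$ have norm at most $R$, and $\gamma_{k+1}$ is $\iota\circ w_k\circ\gamma_k$ followed by a translation in $\LL$. Here $w_k\in\mathcal W$ sends $x_k$ to $|x_k|$; on mirrors it is chosen by a fixed rule. The path stops if $x_k=0$. Its \emph{vertices} are the cusps $r_0:=\gamma_0^{-1}\infty$ and $r_{k+1}:=\gamma_k^{-1}0$. It is an \emph{$\alpha$-path} if all $x_k$ lie in $K_\alpha$, in which case $x_k=T_\alpha^k x_0$.
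\end{definition}

Thus $\gamma_k$ is a frame at $r_k$. For a cusp $r$ with frame $\eta$, put $\lambda(r):=\eta'(y)$. Along any path,
\begin{equation}\label{expand}
\lambda(r_{k+1})=\|x_k\|^{-2}\lambda(r_k)\ge R^{-2}\lambda(r_k).
\end{equation}

Let $(y,u)$ denote the geodesic from $u$ to $y$. Put $\tau(r):=\log\big(\lambda(r)/\|\eta y-\eta u\|\big)$. Up to an additive constant, this is the time at which the geodesic is highest in the frame $\eta$. Differences of values of $\tau$ are $\Gamma$-invariant.

\begin{definition}
A cusp $r\ne y,u$ with frame $\eta$ is a \emph{marker} of $(y,u)$ if $|(\eta y-\eta u)\cdot e|>L$ for all roots $e$. The frame $\eta$ is \emph{normal} if moreover $\eta y-\eta u$ lies in the Weyl chamber.
\end{definition}

The normal frame at a marker is unique up to translations in $\LL$. The next lemma says that a marker is met by every algorithm, and in the same state.

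\begin{lemma}\label{sync}
Consider a path to $y$, and a point $u$ with $\|\gamma_0y-\gamma_0u\|\ge1-R$; we allow $\gamma_0u=\infty$, and then $\tau(r_0)=-\infty$. Then:
\begin{enumerate}
\item $\|\gamma_ky-\gamma_ku\|\ge1-R$ for all $k$;
\item if $r\ne r_0$ is a marker of $(y,u)$ with $\tau(r)\ge\tau(r_0)$, then $r=r_k$ for some $k\ge1$, and $\gamma_k$ is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u_k:=\gamma_ku$ and $d_k:=\|x_k-u_k\|$. Then
$$\frac1{d_{k+1}}=\frac{\|x_k\|\,\|u_k\|}{d_k}\le R+\frac{R^2}{d_k},$$
so the inequality $1/d_k\le1/(1-R)$ propagates.

(2) We may assume $\gamma_0=\mathrm{id}$. By \eqref{frame}, $\tau(r)\ge\tau(\infty)$ means $\|y-r\|\le\|u-r\|$. Hence $\|y-u\|\le2\|u-r\|$, and the marker condition gives $c(r)\|y-r\|<2/L$. This also holds if $u=\infty$.

Put $s_j:=\gamma_jr$, $c_j:=c(s_j)$ and $E_j:=c_j\|x_j-s_j\|$, so that $1/E_0>4/(1-R)$. Suppose that $s_j\ne0$ and $E_j\le(1-R)/2$ for all $j\le k$. For such $j$ we have $\|s_j\|\ge c_j^{-1/2}$ by \eqref{ford}, and in particular $x_j\neq0$. Moreover $\|s_j\|\le R':=(1+R)/2$, so $c_{j+1}\le R'^2c_j$. Finally,
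$$\frac1{E_{j+1}}=\frac{\|x_j\|}{E_j\|s_j\|}\ge\frac1{E_j}-\frac1{c_j\|s_j\|}\ge\frac1{E_j}-c_j^{-1/2}.$$
Since $c_k\geq1$, we have $\sum_{j\le k}c_j^{-1/2}\le1/(1-R')=2/(1-R)$. Therefore $E_{k+1}\le(1-R)/2$ as well.

The integers $c_j$ decrease, so eventually $s_k=0$. Then $r_{k+1}=r$ and $\|x_k\|=E_k\le(1-R)/2$. By (1), $\|u_k\|\ge(1-R)/2$. Consider the frame $\eta:=\iota w_k\gamma_k$ at $r$. The point $\eta y$ lies in the Weyl chamber, and $\|\eta u\|<L$. So $(\eta y-\eta u)\cdot e>-L$ for each positive root $e$. As $r$ is a marker, this number exceeds $L$. Hence $\eta$ is normal, and so is $\gamma_{k+1}$.
\end{proof}

\subsection{A common cross-section}
Let $y$ not be a cusp, and let $\alpha\in\PP_R$. By Lemma \ref{sync} and \eqref{expand}, the markers of $(y,u)$ are discretely ordered, in the same way by $\tau$ and by $\lambda$. Moreover, the $\alpha$-paths which start in the normal frames at different markers are tails of one another.

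Let $\XX$ be the set of geodesics for which $\infty$ is a marker and the identity is normal, taken modulo $\LL$. It has finite mass for the $G$-invariant measure
$$\omega:=\|y-u\|^{-2n}\,dy\,du .$$
The highest points of these geodesics form a cross-section for the geodesic flow on $\Gamma\backslash\HH^{n+1}$. The first return map $\Phi:\XX\to\XX$ passes to the normal frame at the next marker. It preserves $\omega$ and is ergodic, by Hopf's theorem. Note that $\Phi$ does not depend on $\alpha$.

For $\xi\in\XX$, start the $\alpha$-path at $\infty$ in the normal frame, and let $S_\alpha(\xi)$ be the number of steps it takes to reach the next marker. Define
$$\nu_\alpha:=\int_\XX\ \sum_{k<S_\alpha(\xi)}\delta_{x_k}\ d\omega(\xi),\qquad Z(\alpha):=\int_\XX S_\alpha\,d\omega .$$

Call $u$ \emph{typical} if the rays converging to $u$ are dense in the unit tangent bundle of the quotient. Almost every $u$ is typical. For typical $u$ and every $y\neq u$ which is not a cusp, $(y,u)$ has markers arbitrarily far in the past, and so it carries a single two-sided $\alpha$-path. Let $\Omega_\alpha$ be the set of such $(y,u)$ for which one of the elements $\gamma_k$ of this path is a translation. The function
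\begin{equation}\label{dens}
\tilde\rho_\alpha(y):=\int 1_{\Omega_\alpha}(y,u)\,\|y-u\|^{-2n}\,du
\end{equation}
is $\LL$-periodic.

\begin{proposition}\label{tower}
For $\alpha\in\PP_R$, we have $\nu_\alpha=\tilde\rho_\alpha\,dx$ on $K_\alpha$, with $C^{-1}\le\tilde\rho_\alpha\le C$. The measure $\mu_\alpha:=\nu_\alpha/Z(\alpha)$ is the unique absolutely continuous invariant probability measure of $T_\alpha$. The product $h(\alpha)Z(\alpha)$ does not depend on $\alpha\in\PP_R$.
\end{proposition}

\begin{proof}
Consider the map $(\xi,k)\mapsto(\gamma_ky,\gamma_ku)$, for $0\le k<S_\alpha(\xi)$. Up to null sets, it is a bijection onto $\Omega_\alpha\cap(K_\alpha\times\RR^n)$. Its inverse goes back to the last marker with $\lambda\le1$. It is given piecewise by elements of $\Gamma$, so it preserves $\omega$. This identifies the density.

The upper bound holds because $\|y-u\|\ge1-R$ on $\Omega_\alpha$, by Lemma \ref{sync}. The lower bound holds because $\Omega_\alpha$ contains almost all geodesics of $\XX$.

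The system $(T_\alpha,\nu_\alpha)$ is a factor of the tower of height $S_\alpha$ over $\Phi$. So $\mu_\alpha$ is invariant and ergodic. It is equivalent to Lebesgue measure, hence unique.

Each branch of $T_\alpha$ multiplies distances by at least $R^{-2}$, so the partition into branches is generating. The branch which subtracts $m\in\LL$ has measure $O(\|m\|^{-2n})$, so this partition has finite entropy. Rokhlin's formula and \eqref{expand} now give
$$h(\alpha)Z(\alpha)=n\int\log\|x\|^{-2}\,d\nu_\alpha=n\int_\XX\log\lambda(r(\xi))\,d\omega,$$
where $r(\xi)$ is the next marker. The right-hand side does not involve $\alpha$.
\end{proof}

\section{Matching along the walls: proof of Theorem \ref{bif}}\label{sec:walls}

In this section and the next, $n\ge2$. For $x\in\RR^n$ let
$$t(x):=\inf\{\log\lambda(r)\ :\ r\text{ is a marker of }(x,\infty)\}.$$
Theorem \ref{bif} will follow from a uniform bound for $t$ along hyperplanes.

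\begin{proposition}\label{escape}
There are a finite set $\FF\subset\QQ$ and $C,\kappa>0$ such that, for every root $e$, every $s\in[-1,1]\setminus\FF$ and every $t\ge0$,
$$\area\{x\ :\ \|x\|\le1,\ x\cdot e=s,\ t(x)>t\}\le C\,\dist(s,\FF)^{-1/4}\exp(-\kappa t).$$
\end{proposition}

Choose $R_0$ so large that every sphere of finite radius larger than $R_0$ has the following property: for each point $u$ on it, there is a point $y$ on it with $|(y-u)\cdot e'|>L$ for all roots $e'$. This is possible because a slab of width $2L$ covers only a small proportion of a large sphere. Let $q_0$ be given by Corollary \ref{large}, and put
$$\FF:=\{b/2k\ :\ b,k\in\ZZ,\ 1\le k\le\sqrt{q_0}\}\cap[-2,2].$$

\subsection{Staying away from exceptional spheres}
Fix $e$ and the hyperplane $\Pi=\{x\cdot e=s\}$. Let $D_0$ be a unit cube in $e^\perp$ centred at $0$. We consider the cubes $D=g_DD_0\subset\Pi$, where $g_D(x)=x_D+\ell x$ and $\ell$ is the side of $D$. For $f\in V$ put
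$$\|f\|_0:=\sup_{D_0}|f|,\qquad\|f\|_D:=\|f^{g_D}\|_0=\ell^{-1}\sup_D|f|,\qquad\delta_q(D):=\inf_{f\in\Lambda_q}\|f\|_D .$$
The seminorm $\|f\|_0$ controls all coefficients of $f$ except $p\cdot e$, and
\begin{equation}\label{Qe}
Q(f)=(p\cdot e)^2+O(\|f\|_0^2).
\end{equation}

\begin{lemma}\label{short}
There is $\varepsilon_0>0$ such that, for every cube $D$:
\begin{enumerate}
\item at most one pair $\pm f\in\Lambda_0$ has $\|f\|_D<\varepsilon_0$;
\item for each $q\ge1$, at most one pair $\pm f\in\Lambda_q$ has $\|f\|_D<\min(\varepsilon_0,\delta_0(D)/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For such $f$, all coefficients of $f^{g_D}$ are $O(\varepsilon_0)$, by \eqref{Qe}. The $Q$-pairing of two such vectors lies in $\frac12\ZZ$ and is $O(\varepsilon_0^2)$, so it vanishes. Orthogonal null vectors of a Lorentzian form are proportional.

(2) Let $f_1\neq\pm f_2$ be two such vectors. By \eqref{Qe} we can choose their signs so that both $f_i^{g_D}$ have $p\cdot e=\sqrt q+O(\varepsilon_0^2)$. Then all coefficients of $(f_1-f_2)^{g_D}$ are $O(\varepsilon_0)$, so the integer $Q(f_1-f_2)$ is zero. Hence $f_1-f_2$ is a nonzero integer multiple of an element of $\Lambda_0$. This contradicts $\|f_1-f_2\|_D<\delta_0(D)$.
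\end{proof}

Given an integer $H\geq 8$, the \emph{children} of $D$ are the $H^{n-1}$ cubes of side $\ell/H$ which subdivide it.

\begin{lemma}\label{drift}
There are constants $H,B,\varepsilon>0$ such that the function
$$F(D):=\delta_0(D)^{-1/4}+\varepsilon\sum_{q=1}^{q_0}\delta_q(D)^{-1/4}$$
satisfies $\avg_{D'}F(D')\le\frac12F(D)+B$, where $D'$ runs over the children of $D$.
\end{lemma}

\begin{proof}
A polynomial $f$ of degree at most two satisfies the Remez-type inequalities
$$\sup_{D'}|f|\ge C^{-1}H^{-2}\sup_D|f|,\qquad \area\{x\in D:|f|\le\theta\sup_D|f|\}\le C\theta^{1/2}\area(D).$$
They imply, respectively,
$$\|f\|_{D'}\ge(CH)^{-1}\|f\|_D,\qquad\avg_{D'}\|f\|_{D'}^{-1/4}\le CH^{-1/4}\|f\|_D^{-1/4}.$$
Fix $H$ with $CH^{-1/4}\le\frac14$. Apply the second bound to the short pair of Lemma \ref{short}, if there is one, and the first bound to all other vectors. We get
\begin{align*}
\avg_{D'}\delta_0(D')^{-1/4}&\le\tfrac14\delta_0(D)^{-1/4}+C_H,\\
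\avg_{D'}\delta_q(D')^{-1/4}&\le\tfrac14\delta_q(D)^{-1/4}+C_H\big(1+\delta_0(D)^{-1/4}\big)\qquad(q\ge1).
\end{align*}
It remains to choose $\varepsilon$ with $\varepsilon q_0C_H\le\frac14$.
\end{proof}

\subsection{Finding markers}

\begin{lemma}\label{hole}
There are $j_0$ and $C$ such that every cube $D$ of side $\ell$ with $F(D)\le8B$ has a descendant of depth $j_0$ on which $t(x)\le\log(1/\ell)+C$.
\end{lemma}

\begin{proof}
For $\delta>0$, let $G_\delta$ be the set of $g\in G$ with $\|f^g\|_0\ge\delta$ for all $f\in\Lambda_q$ and $0\le q\le q_0$. It is closed and left $\Gamma$-invariant. The conditions for $q=0$ bound the height of $g$ in the cusp, so $\Gamma\backslash G_\delta$ is compact.

Let $g\in G_\delta$. The sphere $g(e^\perp\cup\{\infty\})$ is not the zero set of any $f\in\Lambda_q$ with $q\le q_0$. So some $\eta\in\Gamma$ maps it to a sphere of finite radius larger than $R_0$. By the choice of $R_0$, there is $z\in e^\perp$ such that $\eta^{-1}\infty$ is a marker of $(gz,g\infty)$. This condition is open in $(g,z)$. By compactness there is $C_\delta\ge1$ such that, for all $g\in G_\delta$, the condition holds on a ball of points $z$ of radius $1/C_\delta$, contained in $\|z\|\le C_\delta$, on which $(\eta g)'(z)\le C_\delta$.

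Now take $g=g_{D'}$, where $D'$ has side $\ell'$. We obtain the following statement. For each $F_1$ there is $C_1$ such that, if $F(D')\le F_1$, then $t(x)\le\log(C_1/\ell')$ on a ball of $\Pi$ of radius $\ell'/C_1$ lying within $C_1\ell'$ of the centre of $D'$.

Finally, let $F(D)\le8B$. By Lemma \ref{drift}, the average of $F$ over the descendants of any given depth $j$ is at most $8B$. A proportion at least $4^{-n}$ of them lie in the concentric cube of side $\ell/2$. So one of these, $D'$, has $F(D')\le F_1:=4^n\cdot8B$. Choose $j$ with $H^j\ge8C_1$. Then the ball found above lies in $D$, and it contains a descendant of $D$ of bounded depth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{escape}]
Let $D_*\subset\Pi$ be the cube of side $2$ centred at $se$. A vector $f\in V_\ZZ$ has $\|f\|_{D_*}\ge C^{-1}$ unless $c=0$ and $p=ke$ with $k\in\ZZ$. In that case $Q(f)=k^2$, and $f=b-2ks$ on $\Pi$. Therefore
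$$F(D_*)\le C\dist(s,\FF)^{-1/4}.$$

Subdivide $D_*$ in stages of $j_0$ generations. At each stage, remove from every remaining cube with $F\le8B$ the descendant given by Lemma \ref{hole}. This descendant is a proportion $\sigma:=H^{-(n-1)j_0}$ of the cube. Put $A:=4B/\sigma$, and give each remaining cube the weight $(F(D)+A)\area(D)$.

After one stage, the average of $F$ over the descendants of $D$ is at most $\frac12F(D)+2B$. So the total weight of the remaining descendants, divided by $\area(D)$, is at most
$$\tfrac12F(D)+(1-\tfrac\sigma2)A\quad\text{if }F(D)\le8B,\qquad\qquad\tfrac34F(D)+A\quad\text{if }F(D)>8B.$$
Both quantities are at most $\theta(F(D)+A)$ for a constant $\theta<1$. Hence the area remaining after $k$ stages is at most $C\theta^k(F(D_*)+A)$. On the part removed, $t(x)\le kj_0\log H+C$.
\end{proof}

\subsection{Proof of Theorem \ref{bif}}
Let $\alpha\in\PP_R$. Suppose that $x$ and $x-m$ have norm at most $R$, where $0\ne m\in\LL$, and that $t(x)<\infty$. Consider the two paths to $x$ which start with the identity and with the translation by $-m$, and which afterwards round into $K_\alpha$. By Lemma \ref{sync} with $u=\infty$, both reach each marker of $(x,\infty)$ in a normal frame. The two frames differ by a translation, and both send $x$ into $K_\alpha$, so they are equal.

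Thus the two paths have a first common element, with indices $N+1$ and $M+1$, and they coincide from then on. By \eqref{expand},
\begin{equation}\label{NM}
N+1,\ M+1\le t(x)/\log R^{-2}.
\end{equation}
Take $m=e$ and $x\in W_e(\alpha)$, and apply Proposition \ref{escape} with $s=\alpha\cdot e+\frac12$. The theorem follows with $\EE_R:=\FF-\frac12$. \qed

\section{Matching and variation of entropy: proof of Theorem \ref{response}}\label{sec:resp}

\subsection{An exact formula}
Let $\varphi$ be a bounded measurable function. With $x,m,N,M$ as in \eqref{NM}, put
$$\Psi_\alpha(x,m):=\sum_{k=0}^N\varphi(T_\alpha^kx)-\sum_{k=0}^M\varphi(T_\alpha^k(x-m)).$$
Then $|\Psi_\alpha(x,m)|\le C\|\varphi\|_\infty\,t(x)$.

\begin{proposition}\label{exact}
For $\alpha,\alpha'\in\PP_R$,
$$\int\varphi\,d\nu_{\alpha'}-\int\varphi\,d\nu_\alpha=\int_{K_{\alpha'}\setminus K_\alpha}\Psi_{\alpha'}\big(x,\,x-\langle x\rangle_\alpha\big)\,\tilde\rho_\alpha(x)\,dx .$$
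\end{proposition}

\begin{proof}
Fix $\xi\in\XX$. For $0\le k\le S_\alpha(\xi)$, consider the path which rounds into $K_\alpha$ at the steps before $k$, and into $K_{\alpha'}$ from step $k$ on. By Lemma \ref{sync}, it reaches the next marker in a normal frame. Let $\Sigma_k$ be the sum of $\varphi$ over its points before that marker. Then $\Sigma_0$ is the integrand defining $\int\varphi\,d\nu_{\alpha'}$, and $\Sigma_{S_\alpha(\xi)}$ is the one defining $\int\varphi\,d\nu_\alpha$.

Let $x_k$ be the $k$-th point of the $\alpha$-path, and let $x:=\langle x_k\rangle_{\alpha'}$. If $x=x_k$, then $\Sigma_k=\Sigma_{k+1}$. Otherwise $x\in K_{\alpha'}\setminus K_\alpha$, and the two paths continue as the $T_{\alpha'}$-orbits of $x$ and of $x_k=\langle x\rangle_\alpha$. They merge at the next marker at the latest, so
$$\Sigma_k-\Sigma_{k+1}=\Psi_{\alpha'}(x,x-x_k).$$
Now sum over $k<S_\alpha(\xi)$, integrate over $\XX$, and use Proposition \ref{tower} and the periodicity of $\tilde\rho_\alpha$. The integrals converge absolutely by Proposition \ref{escape}.
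\end{proof}

\subsection{The modulus of continuity}
Let $\delta=\|\alpha-\alpha'\|$. The set $K_{\alpha'}\setminus K_\alpha$ lies in the unit ball, and in the union of the slabs
$$0\le(x-\alpha)\cdot e-\tfrac12\le\delta.$$
By Proposition \ref{escape}, the integral of $t(x)$ over the section $x\cdot e=s$ of the unit ball is at most $C\log(2/\dist(s,\FF))$. We integrate in $s$ and apply Proposition \ref{exact}. This gives
$$\|\nu_{\alpha'}-\nu_\alpha\|_{TV}\le C\delta\log(1/\delta),$$
and the bound improves to $O(\delta)$ when the slabs stay away from $\FF$. By Proposition \ref{tower}, $Z$ is bounded above and below, $\mu_\alpha=\nu_\alpha/Z(\alpha)$, and $h$ is a constant multiple of $1/Z$. This proves part (1).

\subsection{The derivative}
Let $\alpha$ be irrational, let $\varphi$ be continuous, and choose $R$ so that $\alpha$ is interior to $\PP_R$. Call a point $x\in W_e(\alpha)$ \emph{regular} if $t(x)<\infty$, if $x$ lies on no mirror, and if for every $\gamma\in\Gamma\setminus\Gamma_\infty$:
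\begin{itemize}
\item $\gamma x$ lies on no mirror and on no $\LL$-translate of a wall of $K_\alpha$;
\item $\gamma'(x)\ne1$.
\end{itemize}

\begin{lemma}\label{regular}
Almost every point $x$ of $W_e(\alpha)$ is regular. At such a point $\tilde\rho_\alpha$ is continuous, and $\Psi_{\alpha'}(x',e)\to\Psi_\alpha(x,e)$ as $(x',\alpha')\to(x,\alpha)$.
\end{lemma}

\begin{proof}
Since $\alpha\cdot e\notin\QQ$, the hyperplane of $W_e(\alpha)$ contains no finite cusp, and it is not a mirror. On the other hand, if $\gamma\notin\Gamma_\infty$, the preimage under $\gamma$ of any hyperplane passes through the finite cusp $\gamma^{-1}\infty$. Also, $\{\gamma'=1\}$ is a sphere of finite radius. So each of the countably many excluded spheres meets the wall in a null set. Proposition \ref{escape} gives $t(x)<\infty$ almost everywhere.

Let $x$ be regular. By \eqref{expand}, all elements after the first in the two paths defining $\Psi_\alpha(x,e)$ lie outside $\Gamma_\infty$. So their folds and roundings are unchanged by small changes of $x$ and $\alpha$, up to the moment when the paths merge. This gives the continuity of $\Psi$.

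Now fix a typical $u\neq x$, and a marker of $(x,u)$ with $\lambda<1$. It remains a marker for points near $x$. To decide whether $(x,u)\in\Omega_\alpha$, follow the $\alpha$-path from this marker to its first vertex with $\lambda\ge1$. We must check whether that vertex is $\infty$ and whether its frame is a translation. The earlier frames lie outside $\Gamma_\infty$, and no cusp other than $\infty$ has $\lambda=1$. By regularity, the answer is the same for all non-cusp points near $x$. Since $\|y-u\|\geq1-R$ on $\Omega_\alpha$, dominated convergence applies in \eqref{dens}. So $\tilde\rho_\alpha$, which is defined off the cusps, is continuous at $x$.
\end{proof}

Let $\alpha'=\alpha+\delta v$, where $\delta\to0$ and the unit vector $v$ converges. Up to a set of volume $O(\delta^2)$, the set $K_{\alpha'}\setminus K_\alpha$ is the disjoint union, over the roots with $v\cdot e>0$, of the slabs of thickness $\delta\,v\cdot e$ over $W_e(\alpha)$. On the slab over $W_e(\alpha)$ we may take $x-\langle x\rangle_\alpha=e$.

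By Proposition \ref{escape}, $t(x)$ is uniformly bounded in $L^2$ on the nearby sections parallel to the walls. This has two consequences. By Cauchy--Schwarz, the set of volume $O(\delta^2)$ contributes $O(\delta^{3/2})$ to Proposition \ref{exact}. And the pointwise convergence of Lemma \ref{regular} holds in $L^1$. Hence
$$\int\varphi\,d\nu_{\alpha'}-\int\varphi\,d\nu_\alpha=\delta\sum_{v\cdot e>0}(v\cdot e)\int_{W_e(\alpha)}\Psi_\alpha(x,e)\,\tilde\rho_\alpha(x)\,dx+o(\delta).$$
The integrals for $e$ and $-e$ are opposite. So $\alpha\mapsto\int\varphi\,d\nu_\alpha$ is differentiable at $\alpha$, with gradient
$$\frac12\sum_e\,e\int_{W_e(\alpha)}\Psi_\alpha(x,e)\,\tilde\rho_\alpha(x)\,dx.$$
For $\varphi=1$ we have $\Psi_\alpha(x,e)=-\llbracket x\rrbracket$. Since $hZ$ is constant, this gives \eqref{grad}. The quotient rule gives \eqref{grad2}. \qed

\section{Plateaux: proof of Theorem \ref{plateau}}\label{sec:plat}

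\subsection{Shortest paths}
Join two cusps by an edge when $\beta(r,r')=1$. This defines a connected $\Gamma$-invariant graph, in which the neighbours of $\infty$ are the points of $\LL$. Let $d$ be the graph distance. Consecutive vertices of a path in the sense of section \ref{sec:mark} are adjacent. Hence
\begin{equation}\label{lower}
S_\alpha(\xi)\ge d(\infty,r(\xi)),
\end{equation}
where $r(\xi)$ is the next marker. We regard $\infty$ as lying on every mirror.

\begin{lemma}\label{reflect}
Let $\sigma$ be the reflection in a mirror which strictly separates the cusps $v$ and $r$. Then $d(\sigma v,r)\le d(v,r)$. If equality holds, some shortest route from $\sigma v$ to $r$ has a vertex on the mirror.
\end{lemma}

\begin{proof}
Take a shortest route from $v$ to $r$. If it has a vertex on the mirror, reflect the part before that vertex. Otherwise some edge $\{w,w'\}$ crosses the mirror. Then $\|\sigma w-w'\|<\|w-w'\|$ and $c(\sigma w)=c(w)$, so \eqref{ford} forces $\sigma w=w'$. Reflecting the part up to $w$ then gives a route which is shorter by one edge.
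\end{proof}

Let $r$ be a finite cusp. If $m\in\LL$ is not a nearest lattice point to $r$, then $(r-m)\cdot e>\frac12$ for some root $e$. The point $m+e$ is closer to $r$, and $d(m+e,r)\le d(m,r)$ by the lemma. Any two nearest points $m,m'$ have $|r-m|=|r-m'|$, since the alcove is a fundamental domain, so they are at the same graph distance from $r$. Therefore
\begin{equation}\label{greedy}
d(m,r)=d(\infty,r)-1\qquad\text{for every nearest lattice point }m\text{ to }r.
\end{equation}

Call $\alpha$ \emph{optimal} if $d(0,r)=d(\infty,r)-1$ for every cusp $r\in K_\alpha$. Then each step of an $\alpha$-path to a cusp reduces the distance to that cusp by one, so the path is a shortest route. For almost every $y$, any finite initial part of the $\alpha$-path to $y$ is shared by nearby cusps, so it is a shortest route too. Thus equality holds almost everywhere in \eqref{lower}.

By \eqref{greedy}, the parameter $0$ is optimal. It belongs to $\PP_R$ whenever $\PP_R\neq\emptyset$, by convexity and symmetry. So $S_\alpha\ge S_0$ almost everywhere, and Proposition \ref{tower} gives
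$$h(\alpha)\le h(0),\qquad\text{with equality if and only if }S_\alpha=S_0\text{ almost everywhere}.$$

\subsection{The Eisenstein integers}
We show that every small $\alpha$ is optimal. Let $r\in K_\alpha$ be a cusp, and suppose that $0$ is not a nearest lattice point to $r$. Then some root $e$ is one, and $r$ is close to the common side of the hexagons of $0$ and $e$. The map $x\mapsto\iota(x-e)$ sends $e$ to $\infty$, and it sends the mirror containing this side to the unit circle centred at $-e$.

A point of this circle is within $2\sin\frac\pi{12}<0.52$ of one of the six lattice points on the circle. It is at distance at least $\sqrt3-1>0.73$ from every other lattice point. So for small $\alpha$, the lattice point nearest to $\iota(r-e)$ lies on the circle. By \eqref{greedy}, some shortest route from $e$ to $r$ has its second vertex on the mirror. That vertex is also adjacent to $0$, by reflection. Hence $d(0,r)\le d(e,r)=d(\infty,r)-1$, as required.

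\subsection{The lattices $\ZZ^2$ and $\ZZ^3$}
We shall construct cusps close to a wall which admit only one shortest route. The construction uses the following observation.

\begin{lemma}\label{unique}
Let $\LL=\ZZ^n$ and $m\in\LL$. Suppose that the shortest route from $m$ to the cusp $r$ is unique, and that its vertices lie in the open cube $m+(-\frac12,\frac12)^n$. Then the shortest route from $\infty$ to $r$ is unique, and it passes through $m$.
\end{lemma}

\begin{proof}
By Lemma \ref{reflect}, any other lattice point can be moved by unit steps to a point $m\pm e_i$ without increasing its graph distance to $r$. The same lemma gives $d(m\pm e_i,r)>d(m,r)$, because the route from $m$ avoids the mirror between $m$ and $m\pm e_i$.
\end{proof}

Let $\alpha\ne0$; after permuting coordinates, $\alpha_1\ne0$. We work in the plane of the first two coordinates. Put
$$t_0:=0,\qquad t_{k+1}:=\frac1{2(2-t_k)},\qquad P_k:=(t_k,t_k).$$
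The sequence $t_k$ increases to the root $1-1/\sqrt2$ of $2t^2-4t+1$, and $P_{k+1}=\iota\big((2,2)-P_k\big)$. By induction and Lemma \ref{unique}, the only shortest route from $0$ to $P_k$ is $P_0,P_1,\dots,P_k$. Next, put
$$z_k:=\iota\big((2,1)-P_k\big)=\frac{(2-t_k,\ 1-t_k)}{5-6t_k+2t_k^2}.$$
By Lemma \ref{unique} again, the only shortest route from $0$ to $z_k$ is $0,z_0,\dots,z_k$. The first coordinate of $z_k$ is less than $\frac12$, because $2t_k^2-4t_k+1>0$, and it tends to $\frac12$. So these vertices lie in $(-\frac12,\frac12)^n$. A last application of the lemma shows that every shortest route from $\infty$ to $z_k$ begins with $\infty,0$. By symmetry, the same holds for $-z_k$.

For large $k$, one of the points $\pm z_k$ lies outside $\overline{K_\alpha}$; call it $r$. Consider the geodesics $(y,u)\in\XX$ with $y$ very close to $r$ and with $r$ as a marker. They form a set of positive measure. For such a geodesic, the $\alpha$-path reaches $r$, but its first step is not to $0$. So it takes more than $d(\infty,r)$ steps. The $0$-path takes exactly $d(\infty,r)$ steps, almost surely. Both paths pass through the same markers, and $\Phi$ preserves $\omega$. Therefore $S_\alpha>S_0$ on a set of positive measure, and $h(\alpha)<h(0)$. \qed

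\section*{Appendix: Markov versus Oppenheim}

The contrast between $n=1$ and $n\ge2$ has a classical arithmetic counterpart. Let $f\in V$ define a sphere, and let $\eta$ be a frame at a finite cusp $r$. The image of the sphere under $\eta$ has radius
$$\frac{\sqrt{Q(f)}}{c(r)\,|f(r)|}.$$
So Corollary \ref{large} is a statement about small nonzero values of $f$ at rational points.

For $\LL=\ZZ$, the function $f$ is an indefinite binary quadratic form, and $c(r)f(r)$ is its value at a primitive integer vector. Uncountably many inequivalent forms have no small values: they are the forms whose roots have bounded partial quotients, and they make up the Markov spectrum. The bifurcation set of \cite{CT1,CT2} is likewise built from numbers with bounded partial quotients.

For the Gaussian integers, $f$ is a binary Hermitian form, hence an indefinite real quadratic form in four variables. This is the setting of the Oppenheim conjecture, where only finitely many classes of forms avoid small nonzero values. In Theorem \ref{bif}, the finite set $\EE_R$ is what remains of the bifurcation set.

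\begin{thebibliography}{EINN}

\bibitem[AS]{AS} P. Arnoux, T. A. Schmidt, \emph{Cross sections for geodesic flows and $\alpha$-continued fractions}, Nonlinearity 26 (2013).

\bibitem[Ba]{Ba} V. Baladi, \emph{Linear response, or else}, Proceedings of the ICM, Seoul 2014, vol. III.

\bibitem[BHS]{BHS} A. F. Beardon, M. Hockman, I. Short, \emph{Geodesic continued fractions}, Michigan Math. J. 61 (2012).

\bibitem[CKS]{CKS} K. Calta, C. Kraaikamp, T. A. Schmidt, \emph{Synchronization is full measure for all $\alpha$-deformations of an infinite class of continued fraction transformations}, arXiv:1701.04498.

\bibitem[CT1]{CT1} C. Carminati, G. Tiozzo, \emph{A canonical thickening of $\QQ$ and the entropy of $\alpha$-continued fraction transformations}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem[CT2]{CT2} C. Carminati, G. Tiozzo, \emph{Tuning and plateaux for the entropy of $\alpha$-continued fractions}, Nonlinearity 26 (2013).

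\bibitem[CS]{CS} J. H. Conway, N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem[EINN]{EINN} H. Ei, S. Ito, H. Nakada, R. Natsui, \emph{On the construction of the natural extension of the Hurwitz complex continued fraction map}, Monatsh. Math. 188 (2019).

\bibitem[EMM]{EMM} A. Eskin, G. Margulis, S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998).

\bibitem[Ho]{Ho} M. Hockman, \emph{Geodesic Gaussian integer continued fractions}, Michigan Math. J. 69 (2020).

\bibitem[Ke]{Ke} G. Keller, \emph{Stochastic stability in some chaotic dynamical systems}, Monatsh. Math. 94 (1982).

\bibitem[KSS]{KSS} C. Kraaikamp, T. A. Schmidt, W. Steiner, \emph{Natural extensions and entropy of $\alpha$-continued fractions}, Nonlinearity 25 (2012).

\bibitem[LV1]{LV1} A. Lukyanenko, J. Vandehey, \emph{Ergodicity of Iwasawa continued fractions via markable hyperbolic geodesics}, Ergodic Theory Dynam. Systems 43 (2023).

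\bibitem[LV2]{LV2} A. Lukyanenko, J. Vandehey, \emph{Serendipitous decompositions of higher-dimensional continued fractions}, preprint (2023).

\bibitem[LM]{LM} L. Luzzi, S. Marmi, \emph{On the entropy of Japanese continued fractions}, Discrete Contin. Dyn. Syst. 20 (2008).

\bibitem[MO]{MO} A. Mohammadi, H. Oh, \emph{Isolations of geodesic planes in the frame bundle of a hyperbolic 3-manifold}, Compos. Math. 159 (2023).

\bibitem[MS]{MS} S. Mozes, N. Shah, \emph{On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems 15 (1995).

\bibitem[N1]{N1} H. Nakada, \emph{Metrical theory for a class of continued fraction transformations and their natural extensions}, Tokyo J. Math. 4 (1981).

\bibitem[N2]{N2} H. Nakada, \emph{An entropy problem of the $\alpha$-continued fraction maps}, Osaka J. Math. 59 (2022).

\bibitem[NN]{NN} H. Nakada, R. Natsui, \emph{The non-monotonicity of the entropy of $\alpha$-continued fraction transformations}, Nonlinearity 21 (2008).

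\bibitem[Ra]{Ra} M. Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991).

\bibitem[Ro]{Ro} H. Rolletschek, \emph{Shortest division chains in imaginary quadratic number fields}, J. Symbolic Comput. 9 (1990).

\bibitem[Sh]{Sh} N. Shah, \emph{Closures of totally geodesic immersions in manifolds of constant negative curvature}, in: Group theory from a geometrical viewpoint (Trieste, 1990), World Scientific, 1991.

\bibitem[T]{T} G. Tiozzo, \emph{The entropy of Nakada's $\alpha$-continued fractions: analytical results}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 13 (2014).

\end{thebibliography}

\end{document}
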